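# Conversion efficiency of spontaneous four-wave mixing at arbitrary gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the conversion efficiency of spontaneous four-wave mixing in optical fibers without resorting to perturbation theory. We show that the first-order number of pairs per pulse, $\mu$, has an exact meaning at any gain: the Schmidt-mode occupations obey $\sum_k\ln(1+\bar n_k)=\mu$, so that the probability of generating no pair is $e^{-\mu}$. We assume undepleted classical pumps, and signal and idler modes with distinct group velocities and negligible group-velocity dispersion. Pump shapes, self- and cross-phase modulation, fiber tapering and loss are arbitrary. It follows that the efficiency lies between $1$ and $(e^\mu-1)/\mu$ times its first-order value, and we show that neither limit can be improved. We also obtain an upper limit on this ratio which is independent of the fiber length. Finally, we show that two rectangular pump pulses colliding in a fiber with a secant nonlinearity profile attain the maximum efficiency. This source emits exactly one pair of Schmidt modes, in a single pass, at any prescribed brightness.

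## I. Introduction

Spontaneous four-wave mixing (SFWM) in optical fibers is used both for heralding single photons and for producing bright twin beams. In either case, source design starts from the conversion efficiency and its dependence on the pump and fiber parameters.

Garay-Palmett, U'Ren and Rangel-Rojo [1] calculated this efficiency to first order in the interaction. By linearizing the phase mismatch, they obtained closed expressions for degenerate and non-degenerate Gaussian pumps. A first-order calculation omits the stimulated emission caused by pairs already present, and gives no estimate of the resulting error. This matters at modest powers: three of the rates quoted in Ref. [1] correspond to about $0.64$, $6.6$ and $36$ pairs per pulse.

In this paper we keep the linear dispersion of the signal and idler modes, and we remove the restrictions to low gain, Gaussian pulses and uniform lossless fibers. We find that the first-order pair number fixes the probability of emission exactly and places optimal limits on the conversion efficiency. We then construct a source which attains the upper limit. All results are analytical.

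Earlier work has gone beyond Ref. [1] in several directions. Phase modulation has been included in the first-order pair amplitude [2], and is known to leave the unfiltered first-order rate unchanged [3]. At high gain there are exact solutions for monochromatic pumps [4], and Bessel-function solutions for couplings which factorize along the signal and idler trajectories [5,6]. General pulsed sources have been treated by neglecting time ordering [7], by expanding in it [8], or numerically [9–11]. Numerical studies find nearly single-mode emission with apodized or double-pass structures [12,13], or at very high gain [14]. To our knowledge, this literature contains neither an exact emission law for general pulsed pumps nor an exactly single-mode, single-pass source at finite gain.

Our Eq. (3) is also the linear problem of the Davey–Stewartson I equation. Determinant formulas for the norm of its potential, and rank-one ("dromion") potentials such as Eq. (24), belong to the inverse-scattering theory of that equation [15–17]. We do not claim these as new mathematics, although we prove what we need directly. Our contributions are the resulting law for the photon statistics, including loss, the limits on the conversion efficiency, and the design and optimality of the single-mode source.

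## II. Derivation of the rate of emission at arbitrary gain

We describe the signal and idler by envelope operators $a(z,t)$ and $b(z,t)$. They enter the fiber in the vacuum state, with $[a(0,t),a^\dagger(0,t')]=\delta(t-t')$ and likewise for $b$. For $0<z<L$ they obey the standard twin-beam equations [10]

$$
\begin{aligned}
(\partial_z+k_s'\partial_t)\,a&=i\varphi_s a+ig\,b^\dagger,\\
(\partial_z+k_i'\partial_t)\,b^\dagger&=-i\varphi_i b^\dagger-ig^*a .
\end{aligned}\tag{1}
$$

Here $k'_{s,i}(z)$ are reciprocal group velocities, and the real functions $\varphi_{s,i}(z,t)$ describe cross-phase modulation. The coupling is $g=\kappa(z)\psi_1\psi_2\exp(i\int_0^z\Delta k_0\,dz')$, where $\kappa$ is the nonlinear coefficient, $\Delta k_0$ is the linear phase mismatch at the carrier frequencies, and $\psi_\nu(z,t)$ are the pump envelopes, with powers $P_\nu=|\psi_\nu|^2$. For degenerate pumps $\psi_1=\psi_2$.

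The pumps may undergo any classical evolution which does not involve $a$ and $b$, including dispersion and phase modulation. Spontaneous Raman scattering is not considered. We require that the walk-off $D(z)=k_s'-k_i'$ be positive throughout the fiber, the slower mode being labeled as the signal.

Let us label the signal and idler trajectories by

$$
u=\int_0^z k_s'\,dz'-t,\qquad v=t-\int_0^z k_i'\,dz', \tag{2}
$$

for which $du\,dv=D\,dz\,dt$. Let $\Theta_s$ and $\Theta_i$ be the integrals of $\varphi_s$ and $\varphi_i$ along the respective trajectories. After the replacements $a\to e^{i\Theta_s}a$ and $b\to e^{i\Theta_i}b$, Eq. (1) becomes

$$
\partial_v a=q\,b^\dagger,\qquad \partial_u b^\dagger=q^*a,\qquad q=\frac{ig}{D}\,e^{-i(\Theta_s+\Theta_i)} . \tag{3}
$$

We set $q=0$ outside the fiber, so that the inputs are $a_{\rm in}(u)=a(u,-\infty)$ and $b_{\rm in}(v)=b(-\infty,v)$.

To first order, $a_{\rm out}=a_{\rm in}+\int dv\,q\,b_{\rm in}^\dagger$. Thus $q(u,v)$ is the first-order joint temporal amplitude, and the first-order number of pairs is

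$$
\mu=\iint du\,dv\,|q|^2=\int_0^L dz\,\frac{\kappa^2(z)}{D(z)}\int dt\,P_1(z,t)P_2(z,t). \tag{4}
$$

We assume only that $0<\mu<\infty$. As in Ref. [1], the conversion efficiency is $\eta=N_s/N_p$, where $N_s$ and $N_p$ are the mean numbers of signal and pump photons. Its first-order value is $\eta^{(1)}=\mu/N_p$.

### A. Pulsed pumps: an exact sum rule

We use $v$, rather than $z$, as the evolution variable. We regard $q_v=q(\cdot,v)$ as a vector in the space of square-integrable functions of $u$. Integrating the idler equation and substituting it in the signal equation gives

$$
\partial_v a=V_v\,a+q_v\,b_{\rm in}^\dagger(v). \tag{5}
$$

The operator $V_v$ has the kernel $q(u,v)q^*(u',v)$ for $u>u'$, and zero otherwise. Consequently,

$$
V_v+V_v^\dagger=|q_v\rangle\langle q_v|,\qquad \|V_v\|\le\|V_v\|_{\rm HS}=\|q_v\|^2/\sqrt2, \tag{6}
$$

where HS denotes the Hilbert–Schmidt norm.

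Let $A(v)$ solve $dA/dv=V_vA$ with $A(-\infty)=1$. Since $\int dv\,\|V_v\|_{\rm HS}=\mu/\sqrt2$ is finite, the iteration series for $A$ and $A^{-1}$ converge at any gain. Both $A-1$ and $A^{-1}-1$ have square-integrable kernels which vanish for $u<u'$. The solution of Eq. (5) is

$$
a(\cdot,v)=A(v)a_{\rm in}+\int_{-\infty}^v dw\,A(v)A(w)^{-1}q_w\,b^\dagger_{\rm in}(w). \tag{7}
$$

Let $C(v)$ be the operator with kernel $\langle a^\dagger(u',v)a(u,v)\rangle$. Only the second term of Eq. (7) contributes to it, and differentiation gives

$$
\frac{dC}{dv}=V_vC+CV_v^\dagger+|q_v\rangle\langle q_v|,\qquad C(-\infty)=0. \tag{8}
$$

By Eq. (6), $AA^\dagger-1$ solves the same initial-value problem, so that $C=AA^\dagger-1$.

The output signal is Gaussian, with $\langle a\rangle=\langle aa\rangle=0$. It is therefore a product of thermal states in the eigenmodes of $C(\infty)$, which are the Schmidt modes. We denote the eigenvalues by $\bar n_k$. Since photons are created in pairs, $N_s=\sum_k\bar n_k$ is the mean number of pairs, and the probability of no pair is $\mathcal P_0=\prod_k(1+\bar n_k)^{-1}$.

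Because $A$ is invertible, $M=A^\dagger A$ has the same spectrum as $1+C$. Using Eq. (6) once more,

$$
M(v)=1+\int_{-\infty}^v dw\,|A(w)^\dagger q_w\rangle\langle A(w)^\dagger q_w| . \tag{9}
$$

Hence $M\ge1$, and $M-1$ is absolutely continuous in the trace norm. We may therefore differentiate its Fredholm determinant [18]:

$$
\frac{d}{dv}\ln\det M={\rm Tr}\!\left[M^{-1}\frac{dM}{dv}\right]=\langle q_v|A(A^\dagger A)^{-1}A^\dagger|q_v\rangle=\|q_v\|^2 . \tag{10}
$$

The propagator $A$ has dropped out. Integrating over $v$, we arrive at

$$
\boxed{\ \sum_k\ln(1+\bar n_k)=\mu,\qquad \mathcal P_0=e^{-\mu}.\ } \tag{11}
$$

Equation (11) holds to all orders, with time ordering included. It does not imply Poissonian statistics: the vacuum probability is $e^{-\mu}$ even for a single thermal mode.

### B. Pulsed pumps: limits on the conversion efficiency

We have $\ln(1+\bar n_k)\le\bar n_k$ and $1+\sum_k\bar n_k\le\prod_k(1+\bar n_k)$. Equation (11) then gives $\mu\le N_s\le e^\mu-1$, or

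$$
\boxed{\ 1\le\frac{\eta}{\eta^{(1)}}\le\frac{e^\mu-1}{\mu}.\ } \tag{12}
$$

The first-order expression thus never overestimates the efficiency. The upper limit is attained if and only if exactly one $\bar n_k$ is non-zero. We show in Sec. III D that both limits are optimal for every $\mu$.

Multiple-pair emission is constrained in the same way. With $x_k=\ln(1+\bar n_k)$, the one-pair probability is $\mathcal P_1=e^{-\mu}\sum_k(1-e^{-x_k})$. The $x_k$ add up to $\mu$, so this sum lies between $1-e^{-\mu}$ and $\mu$. Therefore

$$
1-(1+\mu)e^{-\mu}\le\mathcal P_{\ge2}\le(1-e^{-\mu})^2 . \tag{13}
$$

At moderate gain we can locate $\eta$ within the interval (12). The trace of Eq. (8) is

$$
\frac{d}{dv}{\rm Tr}\,C=\|q_v\|^2+\langle q_v|C|q_v\rangle . \tag{14}
$$

Let $C_0(v)=\int_{-\infty}^v dw\,|q_w\rangle\langle q_w|$ and $x(v)={\rm Tr}\,C_0(v)$. Equation (10) implies $\|C\|\le e^x-1$. Equations (6) and (8) then give

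$$
\|C-C_0\|\le\sqrt2\int_0^x dx'\,(e^{x'}-1)=\sqrt2\,(e^x-1-x).
$$

Moreover, $\int dv\,\langle q_v|C_0|q_v\rangle=\tfrac12{\rm Tr}\,C_0(\infty)^2=\mu^2/(2K)$, where $K$ is the Schmidt number of the first-order amplitude $q$. Integration of Eq. (14) yields

$$
N_s=\mu+\frac{\mu^2}{2K}+\epsilon,\qquad |\epsilon|\le\sqrt2\left(e^\mu-1-\mu-\frac{\mu^2}{2}\right). \tag{15}
$$

The error is of order $\mu^3$, and both $\mu$ and $K$ are available from a first-order calculation.

### C. Long fibers and narrowband pumps

If $\mu$ is large because many modes are weakly occupied, the upper limit in Eq. (12) is far from the true value. We can improve it by bounding the largest occupation. Here we take constant group velocities and consider three cases:

1. $|g|\le w(z)$. We define $G=\int dz\,w(z)$.
2. $|g|\le w(t-k_p'z)$ for some $k_p'$ with $\delta_s\delta_i>0$, where $\delta_{s,i}=k'_{s,i}-k_p'$. This describes a pump which is faster, or slower, than both generated modes.
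3. The same bound holds with $\delta_s\delta_i<0$, so that the pump velocity lies between those of the generated modes.

In the last two cases we define

$$
G=\frac{1}{\sqrt{|\delta_s\delta_i|}}\int d\tau\,w(\tau). \tag{16}
$$

From Eq. (2), $z=(u+v)/D$ and $t-k_p'z=(\delta_iu+\delta_sv)/D$. A rescaling $u\to\alpha u$, $v\to\beta v$ with $\alpha,\beta>0$, with the fields normalized to preserve their commutators, changes $q$ to $q/\sqrt{\alpha\beta}$ and leaves the $\bar n_k$ unchanged. We may therefore assume that $|q(u,v)|\le m(u\pm v)$ with $\int ds\,m(s)=G$. The plus sign applies to cases 1 and 2, and the minus sign to case 3.

By Eq. (7), $C(\infty)=BB^\dagger$, where $B(\cdot,v)=A(\infty)A(v)^{-1}q_v$. Iteration gives $B=\sum_{j\ge0}B_j$, with $B_0=q$ and

$$
B_j(u,v)=\int q(u,v_j)\,q^*(u_j,v_j)\,q(u_j,v_{j-1})\cdots q^*(u_1,v_1)\,q(u_1,v). \tag{17}
$$

The integral runs over $u_1<\dots<u_j<u$ and $v<v_1<\dots<v_j$. Read from right to left, the $2j+1$ points form a staircase along which $v$ and $u$ increase in turn.

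Let $s_0,\dots,s_{2j}$ be the values of $u\pm v$ at these points. In $\int dv\,B_j(u,v)\xi(v)$ we use the $s_l$ as integration variables, at fixed $u$. The transformation is triangular with unit Jacobian, and the argument of $\xi$ becomes $\mp u$ plus a function of the $s_l$. Minkowski's inequality then gives

$$
\|B_j\|\le\int_{\Omega_j}\prod_{l=0}^{2j}m(s_l)\,ds_l=\frac{c_j\,G^{2j+1}}{(2j+1)!}, \tag{18}
$$

where $c_j$ is the number of orderings of the $s_l$ contained in the domain $\Omega_j$.

For the plus sign, $\Omega_j$ is $s_0<s_1<\dots<s_{2j}$. Thus $c_j=1$ and $\|B\|\le\sinh G$. For the minus sign, $\Omega_j$ is $s_0>s_1<s_2>\cdots$, and $c_j$ counts the alternating permutations of $2j+1$ elements. André's theorem [19] states that for these numbers $\sum_jc_jG^{2j+1}/(2j+1)!=\tan G$ when $G<\pi/2$. The value $\pi/2$ is the known threshold for absolute parametric instability [20].

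Now $\bar n_k\le\|B\|^2$, and $n/\ln(1+n)$ increases with $n$. Equation (11) therefore leads to

$$
1\le\frac{\eta}{\eta^{(1)}}\le
\begin{cases}
\dfrac{\sinh^2G}{\ln\cosh^2G}, & \text{cases 1 and 2},\\[3mm]
\dfrac{\tan^2G}{\ln\sec^2G}, & \text{case 3, with } G<\pi/2 .
\end{cases}\tag{19}
$$

Both limits behave as $1+G^2/2$ for small $G$, however large $\mu$ may be. In case 1, $G$ does not depend on the pump duration, so that Eq. (19) also covers the monochromatic limit.

### D. Lossy fibers

Let the signal and idler be attenuated at rates $\alpha_s(z)$ and $\alpha_i(z)$, modeled by beam-splitter coupling to vacuum reservoirs. We collect the guided signal and its reservoir modes in a vector $\mathbf a(u)$, and likewise for the idler. In the interaction picture with respect to this passive coupling, the guided signal at position $z$ is the component of $\mathbf a$ along the real unit vector

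$$
\mathbf e_s(z)=\Big(e^{-\frac12\int_0^z\alpha_s},\ \big\{\sqrt{\alpha_s(z')}\,e^{-\frac12\int_{z'}^z\alpha_s}\big\}_{0<z'<z}\Big). \tag{20}
$$

Equation (3) then holds for $\mathbf a$ and $\mathbf b^\dagger$, with $q$ replaced by the operator $\mathbf q=q\,\mathbf e_s\mathbf e_i^{T}$ and $q^*$ by $\mathbf q^\dagger$.

The vector $q_v$ becomes an operator $Q_v$, which maps an internal idler vector $\boldsymbol\beta$ to $\mathbf q(\cdot,v)\boldsymbol\beta$. Equation (6) becomes $V_v+V_v^\dagger=Q_vQ_v^\dagger$, with the same upper bound on $\|V_v\|_{\rm HS}$. The right-hand side of Eq. (10) becomes ${\rm Tr}\,Q_vQ_v^\dagger$, which still equals $\|q_v\|^2$. The estimate (18) is also unchanged, because $\|\mathbf q\|=|q|$.

Equations (11)–(13) and (19) therefore hold in the presence of loss. In this case they refer to all generated photons, including those subsequently lost.

## III. Conversion efficiency in specific situations

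From here on we consider lossless fibers with constant group velocities, and pumps whose power profiles propagate undistorted. Self- and cross-phase modulation remain included.

We begin with a uniform fiber and Gaussian pumps, $P_\nu\propto\exp(-\sigma_\nu^2t^2/2)$, which have energies $U_\nu$ and coincide at the input. The overlap $\int dt\,P_1P_2$ is $U_1U_2$ times a normalized Gaussian of variance $\sigma_1^{-2}+\sigma_2^{-2}$ in the delay $(k_1'-k_2')z$. For non-degenerate pumps (NDP) and degenerate pumps (DP), Eq. (4) gives

$$
\mu^{NDP}=\frac{\kappa^2U_1U_2}{2D|k_1'-k_2'|}\,{\rm erf}\!\left[\frac{\sigma_1\sigma_2L|k_1'-k_2'|}{\sqrt{2(\sigma_1^2+\sigma_2^2)}}\right], \tag{21}
$$

$$
\mu^{DP}=\frac{\kappa^2U^2\sigma L}{2\sqrt\pi\,D}. \tag{22}
$$

Divided by $N_p$, these are the two closed expressions of Ref. [1], provided that we identify $\kappa^2=2^6c^2n_1n_2\gamma^2h(\omega_s^o,\omega_i^o)/(\omega_1^o\omega_2^o)$ in the notation of that paper. By Eq. (11), they give $-\ln\mathcal P_0$ exactly at every gain.

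### A. Pump power dependence

For fixed pulse shapes, $-\ln\mathcal P_0$ is exactly proportional to $U_1U_2$. Phase modulation can redistribute photons among the Schmidt modes and change $\eta$, but it cannot change $\mathcal P_0$.

As an illustration, we take the non-degenerate source of Ref. [1] at its quoted rate of $5.12\times10^7$ pairs per second at 80 MHz, so that $\mu=0.64$. The probability of emission per pulse is then $0.473$. The efficiency exceeds the first-order value by at most $41\%$, and the probability of multiple pairs lies between $0.135$ and $0.224$.

A common way to extrapolate to high gain is to set $\bar n_k=\sinh^2r_k$, where the $r_k$ are the singular values of the first-order amplitude [7]. Since $\sum_kr_k^2=\mu$ and $\ln\cosh^2r<r^2$, this prescription violates Eq. (11) at every non-zero gain. It predicts $N_s=\mu+\mu^2/(3K)+\cdots$. Comparison with Eq. (15) shows that time ordering increases the leading stimulated contribution by a factor of exactly $3/2$, whatever the pump shapes and the nonlinearity profile.

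### B. Fiber length and pump bandwidth dependence

If $k_1'\ne k_2'$, the integral of $P_1P_2$ over the whole $(z,t)$ plane is $U_1U_2/|k_1'-k_2'|$. Equations (4) and (12) then give

$$
N_s\le\exp\!\left[\frac{\kappa_{\max}^2U_1U_2}{D\,|k_1'-k_2'|}\right]-1 . \tag{23}
$$

At fixed pulse energies, pump walk-off thus caps the emission at any gain. No choice of fiber length, delay, chirp or pulse shape can exceed this value.

For degenerate pumps in a uniform fiber we may take $w=\kappa P$ in Eq. (16), so that $G=\kappa U/\sqrt{|\delta_s\delta_i|}$. This depends on neither $L$ nor $\sigma$. Wherever Eq. (19) applies, the proportionality of $\eta$ to $\sigma L$ found in Ref. [1] therefore persists for any number of pairs per pulse, to within a factor set by the pulse energy. For $\delta_s\delta_i>0$, which includes nearly frequency-anticorrelated sources, the factor is below $1.05$ at $G=0.3$ and below $1.60$ at $G=1$.

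### C. Dependence on spectral correlations

At fixed $\mu$, the efficiency is largest when a single pair of Schmidt modes is occupied. We now show that this occurs if and only if

$$
q(u,v)=\frac{f(u)h(v)}{1+F(u)H(v)},\qquad F=\int_u^\infty|f|^2,\quad H=\int_{-\infty}^v|h|^2, \tag{24}
$$

for some square-integrable functions $f$ and $h$.

Suppose first that Eq. (24) holds. Define $\tilde A(v)$ through the kernel

$$
(\tilde A-1)(u,u')=\frac{H(v)f(u)f^*(u')}{1+F(u)H(v)}\quad\text{for }u>u', \tag{25}
$$

and zero otherwise. Let $J(u)=[1+F(u)H]^{-1}$, which satisfies $\partial_uJ=H|f|^2J^2$, $J(\infty)=1$ and $\partial_v(HJ)=|h|^2J^2$. Direct integration gives

$$
\begin{aligned}
(V_v\tilde A)(u,u')&=|h|^2f(u)f^*(u')J(u)\Big[J(u')+\int_{u'}^u\partial J\Big]=\partial_v\tilde A(u,u'),\\
(\tilde A^\dagger q_v)(u)&=h\,f(u)\Big[J(u)+\int_u^\infty\partial J\Big]=h\,f(u).
\end{aligned}\tag{26}
$$

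The first line, valid for $u>u'$, shows that $A=\tilde A$. The second, inserted in Eq. (9), gives $M=1+H|f\rangle\langle f|$. A single mode is therefore occupied, with $N_s=\|f\|^2\|h\|^2$.

Conversely, suppose that $M(\infty)-1$ has rank one. By Eq. (9), $A(v)^\dagger q_v=h(v)f$ for almost all $v$, with a fixed $f$. We construct $\tilde A$ from these functions, so that $A^\dagger A=\tilde A^\dagger\tilde A$. Then $W=A\tilde A^{-1}$ is unitary. The kernels of $W-1$ and of $W^{-1}-1=(W-1)^\dagger$ both vanish for $u<u'$, which forces $W=1$. Hence $q_v=h(v)(\tilde A^\dagger)^{-1}f$, which by Eq. (26) is Eq. (24).

Note that a factorable first-order amplitude, $q=fh$, is not of this form. For such an amplitude, Eq. (17) sums to the known Bessel solution [5,6], and

$$
N_s=\mu\int_0^1\!\!\int_0^1dx\,dy\,I_0^2(2\sqrt{\mu xy})\le\mu\,e^{4\sqrt\mu}.
$$

At large $\mu$ this is far below $e^\mu-1$. Single-mode emission at finite gain requires a first-order amplitude with the specific correlations of Eq. (24).

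### D. A source with the maximum conversion efficiency

An experiment cannot prescribe an arbitrary function of two variables. It controls two pump envelopes and the fiber profile, and it must contend with phase modulation. We now show that these controls suffice.

We choose $k_1'=k_s'$ and $k_2'=k_i'$, so that each pump travels with one of the generated modes. Pump collisions of this kind have been studied for frequency conversion [6,21] and for low-gain pair generation [22]. We use rectangular pulses of duration $T$, which occupy $0<u<T$ and $0<v<T$. The slow pulse thus enters immediately ahead of the fast one, and they cross completely within a length $L=2T/D$. For any $0<\theta<\pi/2$, we set

$$
\kappa(z)=\frac{\kappa_0}{\cos[\theta(2z/L-1)]},\qquad \frac{\kappa_0\sqrt{P_1P_2}\,L}{2}=\theta . \tag{27}
$$

We also require phase matching at each $z$, including the Kerr contribution evaluated with both pumps present. For co-polarized fields this reads $\Delta k_0=\gamma_1P_1+\gamma_2P_2$, where $\gamma_\nu$ are the self-phase-modulation coefficients [1].

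Consider first the phase of $q$. Inside the square $0<u,v<T$ both powers are constant, so that the phase-modulation rates of all four fields depend only on $z$. The phase of pump 1, or of the signal, is therefore the integral from $0$ to $z$ of this rate, plus a function of $u$ which accounts for the propagation before the collision. The same holds for pump 2 and the idler, with a function of $v$. Phase matching cancels the sum of the $z$-dependent terms. The remaining phase of $q$ has the form $\chi_1(u)+\chi_2(v)$, and can be absorbed in $f$ and $h$.

The modulus on the square is $|q|=(\theta/T)\sec[\theta(u+v-T)/T]$. We take

$$
|f|=\sqrt{\frac\theta T}\,\sec\frac{\theta(T-u)}{T},\qquad |h|=\sqrt{\frac\theta T}\,\sec\frac{\theta v}{T} \tag{28}
$$

on $(0,T)$, and zero elsewhere. Then $F=\tan[\theta(T-u)/T]$ and $H=\tan(\theta v/T)$. The identity $\cos(x-y)=\cos x\cos y\,(1+\tan x\tan y)$ shows that Eq. (24) is satisfied. The source therefore emits exactly one pair of Schmidt modes, with

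$$
\boxed{\ N_s=\tan^2\theta=e^\mu-1 .\ } \tag{29}
$$

As a check, direct evaluation of Eq. (4) gives $\mu=2\int_0^\theta dy\,(\theta-y)\sec^2y=-2\ln\cos\theta$, in agreement with Eq. (11).

Since $\mu$ takes every positive value as $\theta$ varies, the upper limit in Eq. (12) is always attainable. A train of $R$ well-separated pulse pairs, each contributing $\mu/R$, gives $N_s=R(e^{\mu/R}-1)$. This tends to $\mu$ as $R\to\infty$, so that the lower limit is also optimal.

The main features of this design are necessary. Consider any single-mode source for which each of $\kappa$, $P_1$ and $P_2$ is positive and twice continuously differentiable on an open interval, and zero elsewhere.

The region where $q\ne0$ is then an intersection of three strips (possibly unbounded in width), and hence is convex. By Eq. (24) it is also a product set. It must therefore be a rectangle with sides along the $u$ and $v$ axes, and it is bounded because $0<u+v<DL$. The fiber ends are lines of constant $u+v$, so all four sides must be pump edges. Thus one pump must travel with the signal and the other with the idler, and their collision must be complete. In particular, degenerate pumps are excluded.

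On this rectangle, Eq. (24) gives $\partial_u\partial_v\ln|q|=-\partial_u\partial_v\ln(1+FH)=|q|^2$. The pump profiles drop out of the left-hand side, leaving

$$
\frac{d^2\ln\kappa}{dz^2}=|g|^2>0 . \tag{30}
$$

Neither a uniform nor a Gaussian nonlinearity profile satisfies this condition.

Finally, consider the ratio $|q(u_-,v_-)q(u_+,v_+)|/|q(u_-,v_+)q(u_+,v_-)|$ as $u_\mp$ and $v_\mp$ approach the lower and upper edges of the rectangle. By Eq. (24) it tends to $1+N_s$. The pump profiles again cancel, so that it cannot exceed $(\kappa_{\max}/\kappa_{\min})^2$. Hence

$$
\kappa_{\max}/\kappa_{\min}\ge\sqrt{1+N_s}. \tag{31}
$$

The profile (27) has $\kappa_{\max}/\kappa_{\min}=\sec\theta=\sqrt{1+N_s}$, which is the smallest possible contrast. The nonlinearity must vary by about $5\%$ for $N_s=0.1$, and by about $41\%$ for $N_s=1$.

The design is exact within Eq. (1), and a given taper is matched to one value of $P_1P_2$. The operators $V_v$, $A$ and $B$ depend continuously on $q$ in the mean-square norm, so that slightly rounded pulses or small profile errors give a nearly single-mode state. We have not identified a particular fiber which maintains the required group velocities and phase matching along the taper. The derivation allows arbitrary Kerr coefficients, so birefringent and intermodal configurations may be used for this purpose.

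## IV. Conclusions

We have extended the analytical theory of the SFWM conversion efficiency from first order to arbitrary gain. The first-order pair number $\mu$ equals $-\ln\mathcal P_0$ exactly, for any pump shapes and in the presence of phase modulation, tapering and loss. The mean number of pairs lies in the optimal interval $\mu\le N_s\le e^\mu-1$. Equations (15) and (19) narrow this interval at moderate gain and for highly multimode sources, respectively. A pump collision in a fiber with a secant nonlinearity profile attains the upper limit and is exactly single-mode, with the smallest possible variation of the nonlinearity.

These results require undepleted pumps and a signal–idler walk-off of fixed sign, and they neglect group-velocity dispersion within the signal and idler bands. They do not cover the point $k_s'=k_i'$, or multi-pass schemes which reverse the walk-off. Since Sec. II relies only on Eq. (1), it applies equally to parametric downconversion in waveguides.
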